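\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\gldim}{\operatorname{gl.dim}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\Db}{\mathsf{D}^{\mathrm b}}
\newcommand{\Dsg}{\mathsf{D}_{\mathrm{sg}}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\pos}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
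\numberwithin{equation}{section}

\begin{document}

\title[Maximal $n$-orthogonal modules and finitistic dimension]
{Maximal $n$-orthogonal modules and infinite finitistic dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A$ be a finite-dimensional algebra with a maximal $n$-orthogonal
module. It is known that $A$ has finite finitistic dimension if $n=1$,
and that all $A$-modules have complexity at most 1 if $A$ is
selfinjective. We show that, over every field and for every
sufficiently large $n$, such an algebra can have {\it infinite}
finitistic dimension. In characteristic zero we also show that the
graded singularity category of any finite-dimensional algebra given by
a quiver with homogeneous rational relations is that of an algebra with
a maximal $n$-orthogonal module.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

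\section{Introduction}

Maximal $n$-orthogonal modules, also called $(n+1)$-cluster tilting
modules, are the basis of O.~Iyama's higher Auslander--Reiten theory
\cite{I1}, \cite{I2}. An algebra which has such a module is regarded as
a higher analogue of an algebra of finite representation type. One
would therefore like to know how much of the homological finiteness of
finite type it retains.

There are two well-known positive results. The first concerns the
finitistic dimension, the supremum of the finite projective dimensions
of finitely generated modules. A maximal $1$-orthogonal module forces
the representation dimension to be at most 3, so the finitistic
dimension is finite by a theorem of K.~Igusa and G.~Todorov \cite{IT}.
This was one motivation for the paper \cite{EH} of K.~Erdmann and
T.~Holm, whose main theorem is the second result: over a selfinjective
algebra with a maximal $n$-orthogonal module, the terms of each minimal
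projective resolution have bounded dimension.

Erdmann and Holm ended by asking about algebras which are not
selfinjective. R.~Marczinzik and L.~Vaso \cite{MV} showed that the
complexity can then be infinite. Their example has $n=1$, so its
finitistic dimension is still finite. Very recently the finitistic
dimension conjecture has been disproved for general algebras; even the
Nakayama conjecture, which it implies, is false \cite{O1}. To our
knowledge it has remained open whether a maximal $n$-orthogonal module
with $n\ge2$ prevents such behaviour, or restricts the asymptotic
behaviour of syzygies in any essential way. The aim of this paper is to
show that, for large $n$, it does neither.

\medskip

Recall that an $A$-module $X$ is {\it maximal $n$-orthogonal} when the
following conditions on an $A$-module $M$ are equivalent:
\begin{itemize}
\item[(i)] $\Ext^i_A(M,X)=0$ for $1\le i\le n$;
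\item[(ii)] $\Ext^i_A(X,M)=0$ for $1\le i\le n$;
\item[(iii)] $M\in\add(X)$.
\end{itemize}
Our main result is as follows.

\begin{theorem}\label{thm-findim}
Let $K$ be any field. For every sufficiently large $n$ there is a
finite-dimensional $K$-algebra which has a maximal $n$-orthogonal
module and infinite finitistic dimension.
\end{theorem}

The asymptotic behaviour of syzygies over a graded algebra $A$ is
recorded by its graded singularity category $\Dsg^{\ZZ}(A)$, the
bounded derived category of graded modules modulo the perfect
complexes. Our second result says that this category can be prescribed.

\begin{theorem}\label{thm-sing}
Let $K$ have characteristic zero, and let $B$ be the quotient of the
path algebra of a finite quiver by an admissible ideal generated by
homogeneous relations with rational coefficients. For every
sufficiently large $n$ there is a finite-dimensional graded algebra $A$
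with a maximal $n$-orthogonal module and a triangle equivalence
$$\Dsg^{\ZZ}(A)\simeq\Dsg^{\ZZ}(B).$$
\end{theorem}

Here $B$ may be selfinjective of any complexity, in which case the
right hand side is its stable category of graded modules. For instance,
an exterior algebra gives the derived category of coherent sheaves on a
projective space \cite{BGG}. By \cite{EH}, an exterior algebra on two
or more generators has no maximal $n$-orthogonal module itself.

Both theorems come from one construction. In Section \ref{sec-glue} we
glue finite segments of repetitive categories in a cycle, along copies
of the incidence algebra $C$ of a cube. The resulting algebra has an
explicit maximal $n$-orthogonal module, and taking syzygies once around
the cycle induces an endofunctor of the derived category of $C$. In
Section \ref{sec-functors} we show that the segments can be made to act
as the gates of a monotone Boolean circuit. It follows that every
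endofunctor defined by a diagram of finite spectra occurs. Sections
\ref{sec-findim} and \ref{sec-sing} supply the functors needed for the
two theorems.

The gluing is inspired by work of Vaso \cite{V}, who glues
representation-directed algebras along linearly oriented quivers of
type $\mathbb A$. The two kinds of segments are closely related to
algebras studied by E.~Darp\"o and Iyama \cite{DI} and by A.~Chan,
Iyama and Marczinzik \cite{CIM}. The way in which Section
\ref{sec-findim} produces objects that survive for an arbitrarily long
finite time is not ours. It uses central elements shifted by a group
automorphism, together with a doubling trick in a Verdier quotient, and
we recall it from OpenAI's counterexample \cite{O2} to the finitistic
dimension conjecture. We quote that preprint from memory, and we prove
everything that we need.

\medskip

Throughout, $K$ is a field and $D=\Hom_K(-,K)$. Modules are
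finite-dimensional right modules, and complexes are indexed
cohomologically.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Background and preliminaries}

\subsection{Initial and terminal subcategories}
We view a basic algebra as a $K$-category with finitely many objects,
and we also use locally bounded $K$-categories $\cA$. A module is a
contravariant functor of finite total dimension. We write
$P_x=\cA(-,x)$ and $I_x=D\cA(x,-)$, and $\Db(\cA)$ is the bounded
derived category of $\md\cA$. We call $\cA$ {\it directed} if each
object has endomorphism ring $K$ and there are no cycles of non-zero
morphisms between distinct objects.

A full subcategory $C$ is {\it initial} if $\cA(x,c)=0$ for all
$c\in C$ and $x\notin C$, and {\it terminal} if $\cA(c,x)=0$ for all
such $c,x$. Extension by zero preserves projectives in the first case
and injectives in the second. So in both cases it is fully faithful on
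derived categories, and we usually omit it from the notation. For
terminal $C$ it is right adjoint to restriction. For initial $C$ it is
left adjoint to restriction, and
\begin{equation}\label{eq-res}
\Ext^i_{\cA}(Y,M)\cong\Ext^i_C(Y,M|_C)
\qquad(Y\in\md C,\ M\in\md\cA).
\end{equation}

\subsection{Serre functors and cubes}
Let $H$ be an algebra of finite global dimension. The Serre functor
$S=S_H=-\otimes^{\mathbf L}_HDH$ preserves $\DD^{\le0}$, and $S^{-1}$
preserves $\DD^{\ge0}$. All our functors between derived categories of
such algebras are derived tensor products with bounded complexes of
bimodules, called their {\it kernels}. Isomorphisms between these
functors are meant as isomorphisms of kernels. Such a functor has a
left adjoint $L$ and a right adjoint $R$, and Serre duality gives
\begin{equation}\label{eq-adj}
R\cong S\,L\,S^{-1}.
\end{equation}

For a finite poset $P$, the incidence algebra $KP$ has $KP(x,y)=K$ if
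$x\le y$, and zero otherwise. A monotone map $\phi:P\to P'$ gives the
restriction functor $\phi^*:\Db(KP')\to\Db(KP)$ and its left adjoint
$\phi_!$, which sends $P_x$ to $P_{\phi(x)}$. If $\phi$ is an embedding
as a full subposet then $\phi^*\phi_!\cong\id$.

Let $I=\{0<1\}$, and let $\Lambda_a=KI^a=\Lambda_1^{\otimes a}$ be the
incidence algebra of the {\it cube} $I^a$. Every finite poset is a full
subposet of a cube, namely of the poset of its own subsets. Over
$\Lambda_1$ the Serre functor acts by
$P_0\mapsto P_1\mapsto I_1\mapsto P_0[1]$, and $S^3\cong[1]$. Hence
\begin{equation}\label{eq-cy}
S_H^3\cong[a]\quad\text{whenever $H$ is derived equivalent to
$\Lambda_a$;}
\end{equation}
see also \cite{CDIM}.

\subsection{Repetitive categories}\label{sec-rep}
The repetitive category $\widehat H$ has objects $(x,i)$, with $x\in H$
and $i\in\ZZ$. We call $i$ the {\it position}. The morphisms
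$(x,i)\to(y,i)$ are $H(x,y)$, the morphisms $(x,i)\to(y,i+1)$ are
$DH(y,x)$, and there are no others. Projective and injective
$\widehat H$-modules coincide. We write $Y\pos i$ for an $H$-module $Y$
placed in position $i$, and $\widehat H[0,k]$ for the full subcategory
on positions $0,\dots,k$. Extension groups over $\widehat H[0,k]$ agree
with those over $\widehat H$.

Suppose $\gldim H<\infty$. Happel's theorem \cite{Ha} identifies the
stable category of $\widehat H$ with $\Db(H)$ in such a way that
$Y\pos0$ corresponds to $Y$. Raising the position by one corresponds to
$\nu:=S[1]$; see \cite[Section 2]{CDIM}. If $N$ is a module over
$\widehat H[0,k]$ then, as an object of $\Db(H)$,
\begin{equation}\label{eq-range}
N\in\DD^{\le0}\cap\nu^k\DD^{\ge0}.
\end{equation}
Indeed, $H\pos0$ is projective and $DH\pos k$ is injective over
$\widehat H[0,k]$, so that $\Hom(H,N[i])=0=\Hom(N,\nu^kDH[i])$ for
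$i>0$.

\subsection{Coverings}
Suppose $\ZZ$ acts freely on the objects of $\cA$, with finitely many
orbits. The orbit category is a finite-dimensional graded algebra $A$,
and $\md\cA$ is the category of graded $A$-modules. The following is a
variant of the covering theorem of \cite{DI}.

\begin{lemma}\label{lem-cover}
Let $\cX$ be a union of finitely many $\ZZ$-orbits of indecomposable
$\cA$-modules such that
$$\add\cX=\{M\in\md\cA\mid\Ext^i_{\cA}(\cX,M)=0\text{ for }1\le i\le n\}.$$
If $\cX$ contains the indecomposable projective modules, then $A$ has a
maximal $n$-orthogonal module.
\end{lemma}

\proof
Let $X$ be the sum of representatives of the orbits, viewed as an
$A$-module, and let $E=\End_A(X)$. Then $X$ is a generator and a
cogenerator, and $\Ext^i_A(X,X)=0$ for $1\le i\le n$.

Given $M=M_0\in\md\cA$, choose exact sequences
$0\to M_{j+1}\to X_j\to M_j\to0$ in which $X_j\to M_j$ is a right
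$\add\cX$-approximation. Induction on $j$ gives $\Ext^i(\cX,M_j)=0$ for
$1\le i\le j\le n$. So $M_n\in\add\cX$, and $\Hom_A(X,M)$ has
projective dimension at most $n$ over $E$. Simple $E$-modules are
gradable, so they have second syzygies of this form. Hence
$\gldim E\le n+2$.

Now let $M$ be any $A$-module. An injective copresentation of $M$ shows
that $\Hom_A(X,M)$ is a second syzygy. So we again have exact sequences
as above, with all $X_j$ and $M_n$ in $\add(X)$. If $M$ satisfies (i),
there are injections
$$\Ext^1(M,M_1)\to\Ext^2(M,M_2)\to\dots\to\Ext^n(M,M_n)=0,$$
so $M$ is a summand of $X_0$. Since $\gldim E^{\rm op}=\gldim E$, the
dual argument shows that (ii) implies (iii).
\qed

\subsection{Windows and transfer functors}\label{sec-windows}
Let $\cA$ be directed. A {\it system of windows} consists of terminal
subcategories $\cA_{\ge j}$, for $j\in\ZZ$, and a finite initial
subcategory $C_j$ of each $\cA_{\ge j}$. Writing $U_j$ for the set of
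objects of $\cA_{\ge j}$ outside $C_j$, we require that
\begin{itemize}
\item[(W1)] $\cA_{\ge j+1}\subseteq\cA_{\ge j}$ and
$U_{j+1}\subseteq U_j$, and every object lies in some $U_j$;
\item[(W2)] for $y\in U_j$, the $\cA$-module $P_y$ is supported in
$\cA_{\ge j}$;
\item[(W3)] every object has only finitely many predecessors in
$\cA_{\ge j}$.
\end{itemize}
Let $\cP_j$ be the thick subcategory generated by the $P_y$ with
$y\in U_j$.

By (W3), each $Y\in\Db(\cA_{\ge j})$ is isomorphic to a bounded complex
of projective $\cA_{\ge j}$-modules. Since $C_j$ is initial, the
summands $P_y$ with $y\in U_j$ form a subcomplex. This gives a triangle
\begin{equation}\label{eq-window}
Y'\to Y\to L_jY\to Y'[1],\qquad Y'\in\cP_j,\quad L_jY\in\Db(C_j).
\end{equation}
There are no non-zero maps from $\cP_j$ to $\Db(C_j)$. So $L_j$ is left
adjoint to the inclusion of $\Db(C_j)$, and it induces an equivalence
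$\Db(\cA_{\ge j})/\cP_j\simeq\Db(C_j)$. By construction it preserves
$\DD^{\le0}$. We call its restriction
$$T_j:\Db(C_{j+1})\to\Db(C_j)$$
the {\it transfer functor}. As $\cP_{j+1}\subseteq\cP_j$, we have
$L_j\cong T_jL_{j+1}$ on $\Db(\cA_{\ge j+1})$.

The union of the $\Db(\cA_{\ge j})$ is $\Db(\cA)$, and the union of the
$\cP_j$ is the category of perfect complexes. Verdier quotients commute
with increasing unions. Therefore
\begin{equation}\label{eq-colim}
\Dsg(\cA)\simeq\varinjlim\bigl(\Db(C_0)\xrightarrow{T_{-1}}\Db(C_{-1})
\xrightarrow{T_{-2}}\Db(C_{-2})\to\cdots\bigr).
\end{equation}
For a triangle endofunctor $F$ we write $\St(F)$ for the direct limit
of the sequence in which every arrow is $F$. Replacing $F$ by a shift
does not change $\St(F)$, up to triangle equivalence.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Gluing along cubes}\label{sec-glue}

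A {\it gate of type $(a,b,h)$} is a directed algebra $H$, derived
equivalent to $\Lambda_h$, together with a terminal subcategory
identified with $\Lambda_a$ and an initial subcategory identified with
$\Lambda_b$. The two subcategories may overlap. The functor of the gate,
$$F_H:\Db(\Lambda_a)\to\Db(\Lambda_b),$$
is induction to $H$ followed by restriction. Its kernel is
$(x,y)\mapsto H(x,y)$. The tensor product of two gates is a gate; the
types add, and the kernels are tensored.

An {\it $r$-gate} is a gate of type $(r,r,r+2)$. For example,
$\Lambda_{r+2}$ with the terminal face $I^r\times\{11\}$ and the
initial face $I^r\times\{00\}$ is an $r$-gate whose functor is the
identity. We call it the {\it trivial} $r$-gate.

The following theorem is the basis of both main results.

\begin{theorem}\label{thm-glue}
Let $C=\Lambda_r$ and $n=r+2$. Let $F$ be a composite of functors of
$r$-gates. Then there are a finite-dimensional graded algebra $A$ and
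an exact functor $\md C\to\md A$, omitted from the notation, with the
following properties.
\begin{itemize}
\item[(a)] $A$ has a maximal $n$-orthogonal module.
\item[(b)] Let $M\in\md C$. If $F^tM=0$ for some $t$, then
$\pd_AM<\infty$. If $\pd_AM=p<\infty$, then $F^{p+1}M=0$.
\item[(c)] $\Dsg^{\ZZ}(A)\simeq\St(F)$.
\end{itemize}
\end{theorem}

We first study the two kinds of pieces which will be glued. Put
$d=n+1=r+3$. Part (b) of the next lemma is a case of a result in
\cite[Section 3.2]{CIM}.

\begin{lemma}\label{lem-pieces}
{\rm (a)} Let $N$ be a module over $\widehat C[0,3]$ with
$\Ext^i(C\pos3,N)=0$ for $1\le i\le n$. Then $N$ is the direct sum of a
projective $\widehat C$-module and of modules concentrated in positions
$0$ and $3$.

{\rm (b)} Let $H$ be an $r$-gate and $N$ a module over
$\widehat H[0,1]$. Then $\Ext^i(DH\pos1,N)=0$ for $1\le i\le n$ if and
only if $N$ is the direct sum of a projective $\widehat H$-module and a
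module in $\add(H\pos0\oplus DH\pos1)$.
\end{lemma}

\proof
We work in the stable categories, using \ref{sec-rep}.

(a) By \eqref{eq-cy} we have $\nu^3\cong[d]$. By \eqref{eq-range}, the
cohomology of $N$ lies in degrees $-d,\dots,0$. Moreover
$\Ext^i(C\pos3,N)=\Hom(C[d],N[i])$ is its cohomology in degree $i-d$.
So only the degrees $0$ and $-d$ occur. As $\gldim C=r\le d$, we get
$N\cong Y\oplus Y'[d]\cong Y\pos0\oplus Y'\pos3$ for $C$-modules $Y$
and $Y'$.

(b) Now $S^3\cong[d-1]$, so $\nu S\cong S^{-1}[d]$. In particular
$S^{-1}H\in\DD^{\le d-1}$, that is, $\Ext^i_H(DH,H)=0$ for $i\ge d$.
Since $\gldim H$ is finite, it is less than $d$. Also
$DH\pos1\cong S^{-1}H[d]$. Thus $\Ext^i(DH\pos1,N)$ is the cohomology
of $SN$ in degree $i-d$. The modules $N=H\pos0$ and $N=DH\pos1$ have
$SN=DH$ and $SN=H[d]$, which proves the `if' part.

Conversely, suppose that the extension groups vanish. By
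\eqref{eq-range}, $SN$ lies in $\DD^{\le0}$ and in
$S^{-1}\DD^{\ge0}[d]\subseteq\DD^{\ge-d}$. As in (a) we obtain
$SN\cong Y\oplus Y'[d]$ for $H$-modules $Y$ and $Y'$. Hence
$$N\cong S^{-1}Y\oplus\nu SY'.$$
Applying \eqref{eq-range} to the two summands gives
$S^{-1}Y\in\DD^{\le0}$ and $SY'\in\DD^{\ge0}$. This says that
$\Ext^i_H(DH,Y)=0=\Ext^i_H(Y',H)$ for all $i>0$. As the global
dimension is finite, $Y$ is injective and $Y'$ is projective. So the
two summands lie in $\add(H\pos0)$ and $\add(DH\pos1)$.
\qed

\medskip

{\it Proof of Theorem \ref{thm-glue}.}
For an $r$-gate $H$ put $T_H=S_C^{-1}F_HS_C^{-1}$. For the trivial gate
this is $S_C^{-2}$, which is $S_C$ up to shift. Since
$F_H\cong S_CT_HS_C$, there are $r$-gates $H_1,\dots,H_s$, with
$s\ge1$, such that
\begin{equation}\label{eq-F}
F\cong T_{H_s}\cdots T_{H_1}\quad\text{up to shift.}
\end{equation}

\medskip

(1) {\it The algebra.}
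Extend the sequence $(H_i)$ periodically to all $i\in\ZZ$, and define
the {\it pieces}
$$\cA_{-2i}=\widehat{H_i}[0,1],\qquad
\cA_j=\widehat C[0,3]\quad\text{for odd $j$}.$$
Each piece $\cA_j$ contains an initial copy $C_j$ of $C$, and a
terminal copy disjoint from it. In an odd piece these are the positions
$0$ and $3$. In an even piece they are the initial subcategory of the
gate in position $0$, and the terminal subcategory of the gate in
position $1$.

Let $\cA$ be obtained by identifying the terminal copy in $\cA_j$ with
$C_{j+1}$, for all $j$. Morphisms within a piece are unchanged, and
there are no non-zero morphisms between objects which do not lie in a
common piece. In other words, $\cA$ is the iterated fibre product of
the pieces over their common factor algebras $C_j$. It is directed,
locally bounded and periodic. Let $A$ be its orbit algebra under
translation by $2s$ pieces. We regard $C$-modules as $A$-modules by
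placing them on $C_0$.

The subcategory $\cA_{\ge j}=\bigcup_{l\ge j}\cA_l$ is terminal in
$\cA$, and $\cA_j$ is initial in $\cA_{\ge j}$. For
$y\in\cA_j\setminus C_j$, the projective $\cA_j$-module $P_y$ is
projective over $\cA$. For $y\in\cA_j\setminus C_{j+1}$, the injective
$\cA_j$-module $I_y$ is injective over $\cA$. In particular, a
projective module of a repetitive category which is supported in the
corresponding piece is projective and injective over $\cA$. We also see
that the $\cA_{\ge j}$ and $C_j$ form a system of windows.

\medskip

(2) {\it The transfer functors.}
Over any repetitive category $\widehat H$ there is an exact sequence of
$H$-$\widehat H$-bimodules
$$0\to DH\pos{i}\to\bigoplus_{x}P_{(x,i+1)}\to H\pos{i+1}\to0 .$$
Tensoring it with a complex $Y$ shows that, within the piece $\cA_j$,
there is a natural isomorphism $Y\pos{i+1}\cong(SY)\pos i[1]$ modulo
$\cP_j$. For odd $j$ it follows that
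\begin{equation}\label{eq-odd}
T_j\cong S_C^3[3]\cong[d].
\end{equation}

For even $j$, with gate $H$, it follows that
$T_j\cong\lambda S_H\rho[1]$. Here $\rho$ is extension by zero from the
terminal subcategory of $H$, and $\lambda$ is left adjoint to extension
by zero from the initial one. By \eqref{eq-adj} we have
$\rho\cong S_H\circ{\rm ind}\circ S_C^{-1}$ and
$\lambda\cong S_C^{-1}\circ{\rm res}\circ S_H$. Since
$S_H^3\cong[d-1]$, this gives $T_j\cong T_H[d]$.

By \eqref{eq-F}, the composite $T_{-2s}\cdots T_{-1}$ is therefore $F$,
up to shift. Now (c) follows from \eqref{eq-colim}.

For (b), note that $F^tM=0$ if and only if $M\in\cP_{-2st}$, and in
that case $M$ is perfect. Conversely, if a module is supported in
$\cA_{\ge j}$, then its projective cover lies in $\cP_{j-1}$ and its
syzygy is supported in $\cA_{\ge j-1}$. So if $\pd_AM=p$, then
$M\in\cP_{-p-1}\subseteq\cP_{-2s(p+1)}$.

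\medskip

(3) {\it Vanishing of self-extensions.}
For even $j$, with gate $H$, let $X_j$ be the $\cA_j$-module
$H\pos0\oplus DH\pos1$. Let $\cX$ consist of the indecomposable
projective-injective $\cA$-modules and the indecomposable summands of
the $X_j$. By (1) it contains all indecomposable projective modules. We
claim that
$$\Ext^i_{\cA}(X_j,X_l)=0\qquad\text{for $1\le i\le n$ and all even $j,l$.}$$

For $l=j$ this follows from Lemma \ref{lem-pieces}(b), since $H\pos0$
is projective over $\cA_j$. For $l>j$ it follows from \eqref{eq-res},
applied to $\cA_j\subseteq\cA_{\ge j}$, since $X_l$ vanishes on
$\cA_j$.

Suppose $l<j$. Then $X_l$ vanishes on $U_{j-1}$, so there are no
non-zero maps from $\cP_{j-1}$ to $X_l$. By \eqref{eq-window},
$$\Ext^i_{\cA}(X_j,X_l)\cong\Hom(L_{j-1}X_j,X_l[i]).$$
By \eqref{eq-odd}, the complex $L_{j-1}X_j\cong T_{j-1}L_jX_j$ lies in
$\DD^{\le-d}$. So this space is zero for $i<d$.

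\medskip

(4) {\it Maximality.}
Let $M$ be an indecomposable $\cA$-module with $\Ext^i(\cX,M)=0$ for
$1\le i\le n$. We show that $M\in\cX$. Let $j$ be maximal such that $M$
is supported in $\cA_{\ge j}$. The restriction $N=M|_{\cA_j}$ is a
submodule of $M$. By the choice of $j$, it has an indecomposable
summand $N'$ which is not supported in $C_{j+1}$.

We observe that $M=N'$ if $N'$ is injective over $\cA$, or if $N'$
vanishes on $C_{j+1}$. The first case is clear. In the second case, a
complement of $N'$ in $N$, together with the part of $M$ outside
$\cA_j$, is a submodule complementary to $N'$. This is because every
non-zero morphism from an object of $\cA_j$ to an object outside
$\cA_j$ starts in $C_{j+1}$.

Suppose $j$ is even. By \eqref{eq-res}, Lemma \ref{lem-pieces}(b)
applies to $N$, so $N'\in\cX$. If $N'$ is a summand of $H\pos0$, it
vanishes on $C_{j+1}$. Otherwise it is an injective $\cA_j$-module
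$I_y$. Here $y\notin C_{j+1}$, as $N'$ is not supported in $C_{j+1}$,
so $N'$ is injective over $\cA$. In both cases $M=N'\in\cX$.

Suppose $j$ is odd. The $\cA_j$-module $C\pos3$ is the sum of the
indecomposable projective $C_{j+1}$-modules, so it is a summand of
$X_{j+1}$. By \eqref{eq-res} and Lemma \ref{lem-pieces}(a), $N'$ is
either projective-injective over $\cA$ or supported in $C_j$. Again
$M=N'$. In the first case $M\in\cX$. In the second case $M$ is a module
over the even piece $\cA_{j-1}$, and $M\in\cX$ by Lemma
\ref{lem-pieces}(b).

By (3) and (4), Lemma \ref{lem-cover} applies. This proves (a).
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Functors realized by gates}\label{sec-functors}

For $r\ge a$, let $\pi:I^r\to I^a$ be the projection to the first $a$
coordinates, and let $\iota:I^a\to I^r$ fill the remaining coordinates
with $1$. For a functor $F:\Db(\Lambda_a)\to\Db(\Lambda_b)$ and
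$r\ge a,b$, put
$$F^{(r)}=\iota_!\,F\,\pi_!:\Db(\Lambda_r)\to\Db(\Lambda_r).$$
We call $F$ {\it realizable} if, for all sufficiently large $r$, the
functor $F^{(r)}$ is up to shift a composite of functors of $r$-gates.

To describe a large class of realizable functors we use some elementary
stable homotopy theory; see for example \cite[Chapter 1 and 7.1]{Lu}.
Let $P$ be a finite poset, and consider the homotopy category of
contravariant diagrams of spectra on $P$. For $u\in P$, the free
diagram $\Sph_u$ is the sphere spectrum on the elements $\le u$ and
zero elsewhere. It satisfies $\Hom(\Sph_u[i],Z)=\pi_iZ(u)$. Let
$\Sp(P)$ be the triangulated subcategory of diagrams obtained from zero
by finitely many cones on maps from shifts of free diagrams. Taking
chains with coefficients in $K$ is a triangle functor
$$\Sp(P)\to\Db(KP),\qquad Z\mapsto K[Z],\qquad K[\Sph_u]=P_u .$$
For $Z\in\Sp(P\times P^{\rm op})$ we write $F_Z$ for the endofunctor of
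$\Db(KP)$ with kernel $K[Z]$. The free diagram at $(x,y)$ gives the
functor $Y\mapsto Y(y)\otimes_KP_x$.

\begin{theorem}\label{thm-real}
Let $\kappa:P\to I^a$ be an embedding as a full subposet, and let
$Z\in\Sp(P\times P^{\rm op})$. Then $\kappa_!F_Z\kappa^*$ is
realizable.
\end{theorem}

The proof needs two lemmas.

\begin{lemma}\label{lem-circuit}
Realizable functors are closed under composition and tensor products.
They include the Serre functors of the $\Lambda_a$ and their inverses,
and the functors $\phi_!$ and $\phi^*$ for every monotone map $\phi$
between cubes.
\end{lemma}

\proof
Let $\epsilon:I\to I^0$ be the projection, let $c_0,c_1:I^0\to I$ be
the two points, and let $\Delta:I\to I^2$ be the diagonal. We shall use
gates with the following types and functors.
$$
\begin{array}{c|c|c|c|c|c|c}
(1,1,1)&(0,0,1)&(1,0,1)&(0,1,1)&(1,1,2)&(1,2,3)&(2,1,3)\\ \hline
\id&\id&\epsilon_!&(c_1)_!&S&S\Delta_!&\Delta^*S
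\end{array}
$$
For the first four take $H=\Lambda_1$, with terminal subcategory $I$ or
$\{1\}$ and initial subcategory $I$ or $\{0\}$.

For the others, let $T$ be a basic tilting $\Lambda_b$-module. Then
$(\Lambda_b\otimes P_0)\oplus(T\otimes P_1)$ is a tilting module over
$\Lambda_b\otimes\Lambda_1$. So its endomorphism algebra $H_T$ is
derived equivalent to $\Lambda_{b+1}$. It consists of the initial
subcategory $\Lambda_b$ and the terminal subcategory formed by the
indecomposable summands $T'$ of $T$, with $H_T(x,T')=T'(x)$. The choice
$T=D\Lambda_1$ gives the fifth gate.

Next take $b=2$ and $T=P_{01}\oplus P_{10}\oplus I_{00}\oplus I_{11}$.
Here $I_{00}=P_{11}$, and $I_{11}$ is simple, with projective
resolution
$$0\to P_{00}\to P_{01}\oplus P_{10}\to P_{11}\to I_{11}\to0 .$$
This resolution shows that $T$ generates $\Db(\Lambda_2)$ and that
$\Ext^i(I_{11},P_{01}\oplus P_{10})=0$ for all $i$. So $T$ is tilting.
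The algebra $H_T$ is directed, and $I_{00}\to I_{11}$ is a terminal
subcategory isomorphic to $\Lambda_1$. The kernel of this gate is
$(x,y)\mapsto D\Lambda_2(\Delta y,x)$, which is that of $S\Delta_!$.
This is the sixth gate. The seventh is its opposite, where cubes are
identified with their opposites by interchanging $0$ and $1$. Its
kernel is $(x,y)\mapsto D\Lambda_2(y,\Delta x)$, which is that of
$\Delta^*S$.

Tensoring these gates, we get $1$-gates and $2$-gates:
$$
\begin{array}{ll}
(1,0,1)+(0,1,1)+(0,0,1),&\text{with functor }(c_1\epsilon)_!,\\
(1,1,2)+(0,0,1),&\text{with functor }S,\\
(1,2,3)+(1,0,1),&\text{with functor }(S\Delta_!)^{(2)},\\
(2,1,3)+(0,1,1),&\text{with functor }(\Delta^*S)^{(2)}.
\end{array}
$$
Tensoring with the gate of type $(1,1,1)$ turns an $r$-gate $H$ into an
$(r+1)$-gate with functor $F_H\otimes\id$. Permutations of the
coordinates are obtained from the trivial gate by changing one of its
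identifications. Since $F^{(r+1)}=F^{(r)}\otimes(c_1\epsilon)_!$, it
follows that realizability can be checked for a single $r$. It also
follows that realizability is preserved by tensoring with identity
functors. It is preserved by composition because $\pi\iota=\id$, and
hence by all tensor products.

We conclude that $\epsilon_!$, $(c_1)_!$ and all Serre functors are
realizable. By \eqref{eq-cy} so are the inverse Serre functors, and
hence $\Delta_!$ and $\Delta^*$. The adjunctions of monotone maps
$\vee\dashv\Delta\dashv\wedge$ and $c_0\dashv\epsilon\dashv c_1$ give
chains of adjoint functors
$$\vee_!\ \dashv\ \vee^*=\Delta_!\ \dashv\ \Delta^*=\wedge_!\ \dashv\ \wedge^*,$$
$$(c_0)_!\ \dashv\ c_0^*=\epsilon_!\ \dashv\ \epsilon^*=(c_1)_!\ \dashv\ c_1^*.$$
In each chain the two middle terms are realizable, so the outer terms
are realizable by \eqref{eq-adj}.

Finally, each coordinate of a monotone map between cubes is a join of
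meets of the variables. So the map is built from $\Delta$, $\wedge$,
$\vee$, $\epsilon$, $c_0$, $c_1$ and permutations by products and
composition.
\qed

\medskip

A {\it $P$-labelled complex} is a finite simplicial complex $\Sigma$
with a base vertex $*$ and a label $\ell(\sigma)\in P$ for each simplex
$\sigma\ne*$, such that $\ell(\tau)\ge\ell(\sigma)$ whenever $\tau\ne*$
is a face of $\sigma$. It defines a contravariant diagram of pointed
subcomplexes
$$\Sigma_u=\{*\}\cup\{\sigma\mid u\le\ell(\sigma)\}\qquad(u\in P).$$

\begin{lemma}\label{lem-label}
Up to shift, every object of $\Sp(P)$ is the suspension spectrum of the
diagram defined by a $P$-labelled complex.
\end{lemma}

\proof
The object is built by finitely many cell attachments, each along an
element of a stable homotopy group of the value at some $u\in P$. Such
an element is represented by a map of spaces after sufficiently many
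suspensions. By induction, some shift of the object comes from a finite
pointed CW complex with labelled cells, in which a cell with label $u$
is attached to the base point and to cells with labels $\ge u$. We may
assume that all cells other than the base point have dimension at
least~2.

Now replace the cells one at a time. For a cell with label $u$, choose
a simplicial approximation of its attaching map, from a triangulated
sphere to the subcomplex $\Sigma_u$ constructed so far. Attach the
simplicial mapping cone, and give all new simplices the label $u$. This
does not change the homotopy type of the diagram.
\qed

\medskip

{\it Proof of Theorem \ref{thm-real}.}
(1) Let $R\subseteq I^b\times I^a$ be closed downwards in the first
variable and upwards in the second. Let $K[R]$ be the bimodule which is
$K$ on $R$ and zero elsewhere, with identity maps within $R$. Define
monotone maps into the cube of all subsets of $I^b$ by
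$$f(x)=\{x'\mid x'\le x\},\qquad g(y)=\{x'\mid(x',y)\in R\}.$$
Then $(x,y)\in R$ if and only if $f(x)\subseteq g(y)$. So $K[R]$ is the
kernel of $f^*g_!$, which is realizable by Lemma \ref{lem-circuit}.

\medskip

(2) Let $\Sigma$ be a finite simplicial complex with subcomplexes
$\Sigma_x$, decreasing in $x\in I^b$, and $\Sigma^y$, increasing in
$y\in I^a$. We claim that the functor whose kernel is the simplicial
chain complex
$$(x,y)\mapsto C_*(\Sigma_x\cap\Sigma^y;K)$$
is realizable. After barycentric subdivision we may assume that the
$\Sigma_x$ are full subcomplexes. Let $I^m$ be the cube of all sets of
vertices of $\Sigma$. Let $V^y\subseteq I^m$ consist of the simplices
of $\Sigma^y$ and the empty set, and let $V_x\subseteq I^m$ consist of
the sets which contain a vertex of $\Sigma_x$.

The relations $\tau\in V^y$ and $\tau\in V_x$ are as in (1). They give
realizable functors $\Db(\Lambda_a)\to\Db(\Lambda_m)\to\Db(\Lambda_b)$.
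The kernel of the composite at $(x,y)$ is
$K[V^y]\otimes^{\mathbf L}_{\Lambda_m}K[V_x]$. Its normalized bar
complex has as basis the chains $\tau_0<\dots<\tau_k$ with
$\tau_0\in V_x$ and $\tau_k\in V^y$. So it is the chain complex of the
poset $V_x\cap V^y$.

This poset contains the face poset of $\Sigma_x\cap\Sigma^y$. The
inclusion is natural in $x$ and $y$. It is a homotopy equivalence,
because intersecting with the vertex set of $\Sigma_x$ is a right
adjoint. This proves the claim.

\medskip

(3) Suppose that all $\Sigma_x$ and $\Sigma^y$ contain a vertex $*$.
Then (2) also holds for chains relative to $*$. Indeed, apply (2) to
$I^{a+1}$, with $\Sigma^{(y,0)}=\{*\}$ and $\Sigma^{(y,1)}=\Sigma^y$.
Then precompose with the realizable functor $\id\otimes S(c_1)_!$,
which tensors with the cone of $P_0\to P_1$.

\medskip

(4) By Lemma \ref{lem-label}, a shift of $Z$ is given by a complex
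$\Sigma$ with labels $(x_\sigma,y_\sigma)\in P\times P^{\rm op}$. For
$x,y\in I^a$ put
$$\Sigma_x=\{*\}\cup\{\sigma\mid x\le\kappa(x_\sigma)\},\qquad
\Sigma^y=\{*\}\cup\{\sigma\mid\kappa(y_\sigma)\le y\}.$$
These are subcomplexes as in (3). Up to shift, $K[Z]$ is a complex of
projective $KP$-bimodules with one summand, at $(x_\sigma,y_\sigma)$,
for each $\sigma\ne*$. The kernel of $\kappa_!F_Z\kappa^*$ is the
induced complex of projective $\Lambda_a$-bimodules, and this is
$C_*(\Sigma_x\cap\Sigma^y,*;K)$. The theorem follows from (3).
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Infinite finitistic dimension}\label{sec-findim}

In view of Theorems \ref{thm-glue} and \ref{thm-real}, we need a
functor $F_Z$ whose powers annihilate suitable modules, but only after
arbitrarily many steps. The strategy of this section is the one
attributed to \cite{O2} in the introduction. We carry it out for
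diagrams of spectra, which is what Theorem \ref{thm-real} requires.

\subsection{A finitely presented group}
Fix a prime $q$ different from the characteristic of $K$. The following
group is of the kind first considered by H.~Abels \cite{Ab}.

\begin{lemma}\label{lem-group}
There are a finitely presented group $G$, a central element $z$ with
$z^q=1$, and an endomorphism $\alpha$ of $G$ with the following
property. For each $m\ge1$ there is a non-zero finite-dimensional
representation $V_m$ of $G$ over $K$ on which $\alpha^j(z)$ acts
trivially for $0\le j<m$, while $\alpha^m(z)$ fixes no non-zero vector.
\end{lemma}

\proof
Take generators $t_i,u_i,v_i,w_i$ for $i\in\ZZ/3$, and write
$G_i=\langle t_i,u_i,v_i\rangle$. The relations say that the generators
of $G_i$ commute with those of $G_j$ for $i\ne j$, that $w_i$ commutes
with $t_it_{i+1}$ and with the generators of $G_{i+2}$, and that
$$u_i^q=1,\qquad w_iu_iw_i^{-1}=u_iu_{i+1},\qquad
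w_iv_{i+1}w_i^{-1}=v_i^{-1}v_{i+1}.$$

Put $z_i=[u_i,v_i]$, where $[g,h]=ghg^{-1}h^{-1}$. Conjugating the
relation $[u_i,v_{i+1}]=1$ by $w_i$ gives $[u_i,v_i^{-1}]\,z_{i+1}=1$,
that is, $z_{i+1}=v_i^{-1}z_iv_i$. In particular $z_i\in G_{i-1}$ for
all $i$, so $z_i$ commutes with $v_i$. Thus the three elements $z_i$
coincide; call this element $z$. It lies in every $G_i$, so it commutes
with all generators. Hence $z^q=[u_i^q,v_i]=1$.

Let $\alpha$ send $u_i$ to $t_iu_it_i^{-1}$ and fix the other
generators. This respects the relations. The only one to check is
$w_iu_iw_i^{-1}=u_iu_{i+1}$, and its image is its conjugate by
$t_it_{i+1}$.

Let $\zeta$ be a primitive $q$-th root of unity. Let $V_m$ be the
$K(\zeta)$-vector space with basis the triples $(f_0,f_1,f_2)$ of
functions $f_i:\ZZ/(m+1)\to\ZZ/q$. Write $\delta_j$ for the
characteristic function of $j$. We let the generators act on the basis
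as follows:
\begin{itemize}
\item[] $t_i$ applies to $f_i$ the shift $\delta_j\mapsto\delta_{j+1}$;
\item[] $u_i$ adds $\delta_0$ to $f_i$;
\item[] $v_i$ multiplies the basis vector by $\zeta^{f_i(m)}$;
\item[] $w_i$ replaces $f_{i+1}$ by $f_{i+1}+f_i$.
\end{itemize}
These operators satisfy the relations. The element $\alpha^j(u_i)$ adds
$\delta_j$ to $f_i$. So $\alpha^j(z)=[\alpha^j(u_i),v_i]$ acts as the
scalar $\zeta^{-\delta_j(m)}$.
\qed

\subsection{Local systems}
Let $P$ be the face poset of a finite connected simplicial complex of
dimension at most 2 with fundamental group $G$. A {\it local system}
with values in a category is a contravariant functor on $P$ which
inverts all arrows. After choosing a base point and paths from it,
local systems correspond to objects with a $G$-action. In particular
$V_m$ gives a $KP$-module $Y_m$.

Suppose that the values lie in an idempotent complete additive category
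in which $q$ is invertible. For a local system $Y$, let $\Phi Y$ be the
image of the central idempotent $q^{-1}(1+z+\dots+z^{q-1})$, with the
$G$-action pulled back along $\alpha$. This construction commutes with
additive functors. By Lemma \ref{lem-group},
\begin{equation}\label{eq-die}
\Phi^mY_m\ne0,\qquad\Phi^{m+1}Y_m=0 .
\end{equation}

\begin{lemma}\label{lem-kernel}
There is an object $Z\in\Sp(P\times P^{\rm op})$ such that, for every
local system $Y\in\md KP$, the cohomology of $F_ZY$ is $\Phi Y$ in
degrees $0$ and $-1$, and zero in all other degrees.
\end{lemma}

\proof
Write $\Sph^y\in\Sp(P^{\rm op})$ for the free diagram at $y$. For a
local system $Y\in\md KP$ we have triangle functors
$$\begin{array}{ll}
\ev_Y:\Sp(P^{\rm op})\to\Db(K),&E\mapsto Y\otimes^{\mathbf L}_{KP}K[E],\\[2pt]
\ev'_Y:\Sp(P\times P^{\rm op})\to\Db(KP),&Z\mapsto F_ZY.
\end{array}$$
They satisfy $\ev_Y(\Sph^y)=Y(y)$ and
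$\ev'_Y(\Sph_x\wedge E)=\ev_Y(E)\otimes_KP_x$, where $\wedge$ is now
the external smash product.

Let $\cQ$ be the Verdier quotient of $\Sp(P^{\rm op})$ by the objects
annihilated by all $\ev_Y$. Let $\cQ'$ be the corresponding quotient of
$\Sp(P\times P^{\rm op})$ for the $\ev'_Y$. The evaluation functors
descend to these quotients. The functors $\Sph_x\wedge-$ descend to
additive functors $\cQ\to\cQ'$, natural in $x$.

In $\cQ$, multiplication by $q$ is invertible, and so are the maps
$\Sph^{y'}\to\Sph^y$ for $y\le y'$. Hence $y\mapsto\Sph^y$ is a local
system with values in $\cQ$. The idempotent completion of $\cQ$ is
triangulated \cite{BS}. In it we can apply $\Phi$ to this local system;
call the result $E_0$, and put $E=E_0\oplus E_0[1]$. Each value of
$E_0$ is the image of an idempotent $e$ on an object of $\cQ$. The
corresponding value of $E$ is the cone of $1-e$, so it lies in $\cQ$.
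Thus $E$ is a local system with values in $\cQ$, and
$$\ev_YE\cong\Phi Y\oplus\Phi Y[1].$$

Now form in $\cQ'$ the bar complex
$$Z_2\xrightarrow{\partial_2}Z_1\xrightarrow{\partial_1}Z_0,\qquad
Z_k=\bigoplus_{x_0<\dots<x_k}\Sph_{x_0}\wedge E(x_k),$$
whose maps are the alternating sums of the face maps. Since
$\partial_1\partial_2=0$, the map $\partial_1$ extends to a map from the
cone of $\partial_2$ to $Z_0$. Let $Z$ be the cone of such an
extension. A Verdier quotient has the same objects as the original
category, so $Z$ is an object of $\Sp(P\times P^{\rm op})$.

Apply $\ev'_Y$ to the bar complex, and take cohomology termwise. In
each of the degrees $0$ and $-1$ we obtain the complex with terms
$\bigoplus(\Phi Y)(x_k)\otimes P_{x_0}$, and in other degrees we obtain
zero. As $P$ has no chains with four elements, this complex is the
whole normalized bar resolution of $\Phi Y$. So on cohomology
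$\partial_2$ is injective, and $\partial_1$ induces an injection from
the cokernel of $\partial_2$, with cokernel $\Phi Y$. The long exact
sequences of the two cones give the statement.
\qed

\medskip

{\it Proof of Theorem \ref{thm-findim}.}
Take $Z$ as in Lemma \ref{lem-kernel}, and let $Y$ be a local system.
By the lemma there is a triangle $\Phi Y[1]\to F_ZY\to\Phi Y\to$. By
induction on $t$ there are triangles
$$W_t\to F_Z^tY\to\Phi^tY\to W_t[1],$$
where $W_t$ is an iterated extension of objects $\Phi^tY[i]$ with
$i\ge1$. So $F_Z^tY$ has cohomology $\Phi^tY$ in degree zero, and it
vanishes if $\Phi^tY=0$. By \eqref{eq-die},
$$F_Z^mY_m\ne0,\qquad F_Z^{m+1}Y_m=0 .$$

Choose an embedding $\kappa:P\to I^a$ as a full subposet. By Theorem
\ref{thm-real}, for every sufficiently large $r$ the endofunctor
$$F=(\iota_!\kappa_!)\,F_Z\,(\kappa^*\pi_!)$$
of $\Db(\Lambda_r)$ is up to shift a composite of functors of
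$r$-gates. Let $A$ be the algebra given by Theorem \ref{thm-glue}. It
has a maximal $(r+2)$-orthogonal module, and it does not depend on $m$.

Since $\kappa^*\pi_!\iota_!\kappa_!\cong\id$, we have
$F^t\cong(\iota_!\kappa_!)F_Z^t(\kappa^*\pi_!)$ for $t\ge1$. Since
$\epsilon_!=c_0^*$, the functor $\kappa^*\pi_!$ is restriction along
the full embedding $x\mapsto(\kappa(x),0,\dots,0)$. Let $M_m$ be the
$\Lambda_r$-module obtained from $Y_m$ by underived induction along
this embedding. It restricts to $Y_m$, so $F^mM_m\ne0$ and
$F^{m+1}M_m=0$. Theorem \ref{thm-glue}(b) now gives
$$m\le\pd_AM_m<\infty\qquad\text{for all $m\ge1$.}$$
Hence $A$ has infinite finitistic dimension.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Prescribed singularity categories}\label{sec-sing}

Over the rational numbers, neither the use of spectra nor the use of
posets is a restriction.

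\begin{lemma}\label{lem-rational}
{\rm (a)} For a finite poset $P$, every object of $\Db(\QQ P)$ is
isomorphic to $\QQ[Z]$ for some $Z\in\Sp(P)$.

{\rm (b)} Let $W$ be a directed $\QQ$-algebra. There are a cube $P$ and
a complex $T\in\Db(\QQ P)$ with $\End(T)\cong W$ and $\Hom(T,T[i])=0$
for $i\ne0$.
\end{lemma}

\proof
(a) Every object is built by finitely many cones on maps from shifts of
the $P_u$. A map $P_u[i]\to\QQ[Z]$ is an element of $H_i(Z(u);\QQ)$,
and by Serre's theorem this group is $\pi_iZ(u)\otimes\QQ$. So a
non-zero multiple of the map lifts to $\Sp(P)$, and passing to this
multiple does not change the cone.

(b) We use induction on the number of objects of $W$, starting from the
zero algebra. Let $\{c\}$ be an initial subcategory of $W$, and let
$W_0$ be its complement. Choose $P$ and $T_0$ for $W_0$. The thick
subcategory generated by $T_0$ is equivalent to $\Db(W_0)$, and
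$\mathbf R\!\Hom_{W_0}(-,W_0)$ is a duality. So there is a complex
$N\in\Db(\QQ P)$ such that $\Hom(N,T_0[i])$ is the left $W_0$-module
$W(c,-)$ for $i=0$, and zero for $i\ne0$.

By (a) and Lemma \ref{lem-label}, a shift of $N$ is the reduced chain
complex of a $P$-labelled complex $\Sigma$. Let $Q$ be the set of
simplices of $\Sigma$, ordered by reverse inclusion. If we label $*$ by
the greatest element of $P$, then $\ell:Q\to P$ is monotone. Let
$\QQ_Q$ be the constant module on $Q$, and let $N'$ be the cone of the
inclusion $P_*\to\QQ_Q$. The bar resolution shows that
$(\ell_!\QQ_Q)(u)$ is the chain complex of the face poset of
$\Sigma_u$. So $\ell_!N'$ is a shift of $N$.

Define a poset $P'=Q\sqcup P\sqcup\{\omega'<\omega\}$ by adding the
following relations, for $\sigma\in Q$ and $u\in P$:
$$\sigma<u\ \text{ if }\ell(\sigma)\le u,\qquad
\sigma<\omega'\ \text{ if }\sigma\le*,\qquad\sigma<\omega .$$
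Let $\phi:P\to P'$ be the inclusion. For $Y\in\Db(\QQ P)$, the complex
$\phi_!Y$ vanishes at $\omega$ and $\omega'$, and it restricts to
$\ell^*Y$ on the initial subposet $Q$.

Let $E$ be the simple module at $\omega$. It has no self-extensions in
non-zero degrees, and $\Hom(\phi_!Y,E[i])=0$ for all $i$. It is
resolved by
$$0\to P_*\to\QQ_Q\oplus P_{\omega'}\to P_\omega\to E\to0 .$$
Hence, naturally in $Y$,
$$\Hom(E,\phi_!Y)\cong\Hom(N'[1],\ell^*Y)\cong\Hom(\ell_!N'[1],Y).$$
It follows that, for a suitable $k$, the complex
$T=E[k]\oplus\phi_!T_0$ has endomorphism algebra $W$ and no
self-extensions in non-zero degrees. Finally we embed $P'$ in a cube
and induce $T$.
\qed

\medskip

{\it Proof of Theorem \ref{thm-sing}.}
Choose $l\ge1$ such that $B$ vanishes in degrees greater than $l$.
Graded $B$-modules are modules over the directed category $\mathcal B$
with objects $(x,j)$, where $x$ is a vertex and $j\in\ZZ$. Its
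morphisms $(x,j)\to(y,j')$ are the elements of degree $j'-j$ in
$B(x,y)$.

Let $\mathcal B_{\ge j}$ consist of the levels $\ge j$, and let $C_j$
consist of the levels $j,\dots,j+l-1$. This is a system of windows.
Translation identifies all $C_j$ with one algebra $K\otimes_{\QQ}W$,
where $W$ is a directed $\QQ$-algebra. It identifies all transfer
functors with one functor $F_B$. This functor is extension by zero to
$l+1$ consecutive levels, followed by the left adjoint of another such
extension by zero, so it has a kernel defined over $\QQ$. By
\eqref{eq-colim},
$$\Dsg^{\ZZ}(B)\simeq\St(F_B).$$

Choose $P=I^a$ and $T$ for $W$ as in Lemma \ref{lem-rational}(b). Since
$T$ has no negative self-extensions, it lifts to a complex of
$W$-$\QQ P$-bimodules \cite{Ke}. The functors
$u=-\otimes^{\mathbf L}_WT$ and $v=\mathbf R\!\Hom_{\QQ P}(T,-)$
satisfy $vu\cong\id$. We use the same letters after extending scalars
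to $K$. By Lemma \ref{lem-rational}(a), applied to
$P\times P^{\rm op}$, we have $uF_Bv\cong F_Z$ for some $Z$.

Put $u'=\iota_!u$ and $v'=v\pi_!$. By Theorem \ref{thm-real}, for all
large $r$ the functor $F=u'F_Bv'$ is up to shift a composite of
functors of $r$-gates. Theorem \ref{thm-glue} gives a graded algebra
$A$ with a maximal $(r+2)$-orthogonal module and
$\Dsg^{\ZZ}(A)\simeq\St(F)$. Finally,
$$F=(u'F_B)\,v',\qquad F_B\cong v'\,(u'F_B).$$
So $\St(F)$ and $\St(F_B)$ are both the direct limit of the sequence in
which $v'$ and $u'F_B$ alternate.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Concluding remarks and open questions}

\subsection{}
The values of $n$ in Theorem \ref{thm-findim} are governed by the width
of the circuit in Section \ref{sec-functors}, and we have not estimated
it. The statement is false for $n=1$, by \cite{IT}. We do not know the
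least $n$ for which it is true. In particular, does a maximal
$2$-orthogonal module force the finitistic dimension to be finite?

\subsection{}
A maximal $n$-orthogonal module $X$ is called $d\ZZ$-cluster tilting,
where $d=n+1$, if $\Ext^i_A(X,X)=0$ whenever $d$ does not divide $i$.
Our construction controls these groups only for $i<d$. It would be
interesting to know whether this stronger condition implies that the
finitistic dimension is finite.

\subsection{}
The transfer around one period of $\cA$ agrees with the prescribed
functor only up to a shift. For this reason the equivalence in Theorem
\ref{thm-sing} need not commute with the degree shifts, and it does not
identify the ungraded singularity categories. We do not know which
triangulated categories are the ungraded singularity categories of
algebras with maximal $n$-orthogonal modules. Nor do we know whether
$A$ can be chosen to be Gorenstein when $B$ is.

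\subsection{}
The hypotheses on $K$ and on the coefficients in Theorem
\ref{thm-sing} are used only through Lemma \ref{lem-rational}. All our
gates are defined over $\ZZ$, so removing these hypotheses would
require new ones. Lemma \ref{lem-pieces} and the gluing argument use
the derived equivalence between a gate and a cube only through the
relation \eqref{eq-cy}. Thus any directed algebra satisfying this
relation, with suitable initial and terminal subcategories, could serve
as a gate.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{99}

\bibitem{Ab} H. Abels, An example of a finitely presented solvable
group, in: Homological group theory, London Math. Soc. Lecture Note
Ser. 36, Cambridge Univ. Press, 1979, 205--211.

\bibitem{BS} P. Balmer, M. Schlichting, Idempotent completion of
triangulated categories, J. Algebra 236 (2001), 819--834.

\bibitem{BGG} I.\,N. Bernstein, I.\,M. Gelfand, S.\,I. Gelfand,
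Algebraic bundles over $\mathbb P^n$ and problems of linear algebra,
Funct. Anal. Appl. 12 (1978), 212--214.

\bibitem{CDIM} A. Chan, E. Darp\"o, O. Iyama, R. Marczinzik, Periodic
trivial extension algebras and fractionally Calabi--Yau algebras,
arXiv:2012.11927.

\bibitem{CIM} A. Chan, O. Iyama, R. Marczinzik, Fractionally
Calabi--Yau algebras and cluster tilting, arXiv:2604.19582.

\bibitem{DI} E. Darp\"o, O. Iyama, $d$-representation-finite
self-injective algebras, Adv. Math. 362 (2020), 106932.

\bibitem{EH} K. Erdmann, T. Holm, Maximal $n$-orthogonal modules for
selfinjective algebras, Proc. Amer. Math. Soc. 136 (2008), 3069--3078.

\bibitem{Ha} D. Happel, Triangulated categories in the representation
theory of finite dimensional algebras, London Math. Soc. Lecture Note
Ser. 119, Cambridge Univ. Press, 1988.

\bibitem{IT} K. Igusa, G. Todorov, On the finitistic global dimension
conjecture for Artin algebras, in: Representations of algebras and
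related topics, Fields Inst. Commun. 45, Amer. Math. Soc., 2005,
201--204.

\bibitem{I1} O. Iyama, Higher-dimensional Auslander--Reiten theory on
maximal orthogonal subcategories, Adv. Math. 210 (2007), 22--50.

\bibitem{I2} O. Iyama, Auslander correspondence, Adv. Math. 210 (2007),
51--82.

\bibitem{Ke} B. Keller, Bimodule complexes via strong homotopy actions,
Algebr. Represent. Theory 3 (2000), 357--376.

\bibitem{Lu} J. Lurie, Higher algebra, manuscript, 2017.

\bibitem{MV} R. Marczinzik, L. Vaso, Existence of a 2-cluster tilting
module does not imply finite complexity, J. Algebra 598 (2022),
385--391.

\bibitem{O1} OpenAI, A counterexample to Tachikawa's second conjecture,
preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{O2} OpenAI, An algebra of infinite little finitistic
dimension, preprint, 2026 (cited from memory).

\bibitem{V} L. Vaso, Gluing of $n$-cluster tilting subcategories for
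representation-directed algebras, Algebr. Represent. Theory 24 (2021),
715--781.

\end{thebibliography}

\end{document}
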